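\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kup}{Z_{\mathrm{Kup}}}
\newcommand{\HKR}{Z_{\mathrm{HKR}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\half}{\tfrac12}

\title{A Short Proof that the Kuperberg Invariant\\ Is the Hennings Invariant of the Double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Cui proved that the Kuperberg invariant of a double balanced Hopf algebra agrees, for a suitable framing, with the Hennings-Kauffman-Radford invariant of its Drinfeld double. We give a simpler proof. We choose a surgery diagram in which every component has one underpass, one overpass, and rotation number one. Such a diagram is also a Heegaard diagram, and one fixed formula frames all of its handles. The two state sums are then identical term by term. The result holds for every framing, and the companion theorem for factorizable Hopf algebras follows from it with no further topology.
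\end{abstract}

\section{Introduction}

Finite dimensional Hopf algebras yield two quantum invariants of closed oriented $3$-manifolds that do not require semisimplicity. The Kuperberg invariant $\Kup$ \cite{Ku1,Ku2} is computed from a Heegaard diagram. It accepts any such Hopf algebra and depends on a framing of the manifold. The Hennings-Kauffman-Radford invariant $\HKR$ \cite{He,KR2} is computed from a surgery link. It needs a unimodular ribbon Hopf algebra and has a refinement that depends on a $2$-framing.

In the semisimple case these reduce to invariants of Turaev-Viro and Reshetikhin-Turaev type \cite{BW,Ke}, so by \cite{TV} the Kuperberg invariant of $H$ equals the Hennings invariant of the Drinfeld double $D(H)$. Kuperberg \cite{Ku2}, Kerler \cite{Ke} and Sawin \cite{Sa} expected this to persist without semisimplicity. Direct arguments for semisimple algebras appear in \cite{Se,Ch}, and lens spaces are treated in \cite{CW}. Chang and Cui \cite{CC} proved the relation whenever $H$ is double balanced, that is, whenever $D(H)$ is ribbon. Related comparisons have since been made for knot invariants \cite{LN}, for involutory algebras \cite{BC}, and for chromatic invariants in the spherical setting \cite{Re,BCG}. We know of no proof other than \cite{CC} that covers all double balanced algebras.

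We prove the two theorems of \cite{CC} in the following form. There they are stated for some framing; here the framing is arbitrary. All $3$-manifolds are connected, as both definitions require.

\begin{theorem}\label{thm:one}
Let $X$ be a closed oriented $3$-manifold with a framing $b$. There is a $2$-framing $\phi$ of $X$ such that, for every finite dimensional double balanced Hopf algebra $H$,
\[
\Kup(X,b;H)=\HKR(X,\phi;D(H)).
\]
\end{theorem}

\begin{theorem}\label{thm:two}
Let $X$ be a closed oriented $3$-manifold with a framing $b$, and let $H$ be a finite dimensional factorizable ribbon Hopf algebra. Then
\[
\Kup(X,b;H)=\HKR(X\#\overline X;H).
\]
\end{theorem}

The plan of reading one picture both as a surgery link and as a Heegaard diagram is due to Chang and Cui, who take their diagrams from Birman and Powell \cite{BP}. The use of rotation number one for evenly framed links is due to Sawin \cite{Sa}. Our observation is that both normal forms can be imposed at once, and that most of the work then disappears.

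\begin{itemize}
\item In \cite{CC} the rotation numbers are arbitrary odd integers, and each handle carries a spiralling vector field and a family of twist fronts adapted to its number. Here every handle carries the same framing, given by \eqref{eq:b1} and \eqref{eq:f}.
\item The rotation numbers also put group-like elements into both state sums. Matching these in \cite{CC} takes the commutation rule of $D(H)$, the shifted integrals, the tilt automorphism and Radford's formula for $S^4$. Our comparison uses none of these. The only algebraic computation left is that of two normalizing constants.
\item The Birman-Powell theorem is replaced by a standard handle slide, applied repeatedly to any evenly framed link.
\item Theorem \ref{thm:two} is proved in \cite{CC} by a second computation, with chain-mail links. Here it is a corollary of Theorem \ref{thm:one}.
\end{itemize}

Like \cite{CC}, we do not compare $\phi$ with the $2$-framing induced by $b$.

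Section \ref{sec:hopf} fixes the algebraic notation and computes the two constants. Section \ref{sec:inv} recalls the invariants, with the conventions of \cite{CC}. Sections \ref{sec:main1} and \ref{sec:main2} prove Theorems \ref{thm:one} and \ref{thm:two}.

\section{Hopf Algebras}\label{sec:hopf}

Let $H$ be a finite dimensional Hopf algebra over $\C$. We use Sweedler's notation and write $\Delta^{(d)}:H\to H^{\otimes d}$ for the iterated coproduct, with $\Delta^{(0)}=\epsilon$. The facts quoted in this section can be found in \cite{Ra}.

\subsection{Integrals in Hopf Algebras}

Fix a left integral $e\in H$ and a right integral $\mu\in H^*$, so that
\[
xe=\epsilon(x)e,\qquad \mu(x_{(1)})x_{(2)}=\mu(x)1,\qquad \mu(e)=1 .
\]
The distinguished group-like elements $a\in H$ and $\hat a\in H^*$ are defined by $x_{(1)}\mu(x_{(2)})=\mu(x)a$ and $ex=\hat a^{-1}(x)e$. Put $q=\hat a(a)$. The functional $\mu S^{-1}$ is a left integral, and (see also \cite[Lemma 2.2]{CNW})
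\begin{equation}\label{eq:left}
x_{(1)}\,\mu S^{-1}(x_{(2)})=\mu S^{-1}(x)1,\qquad \mu S^{-1}(e)=q^{-1}.
\end{equation}
Kuperberg's definition refers to the shifted integrals and the tilt map
\begin{gather*}
e_{n+1/2}=e_{(1)}\hat a^{n}(e_{(2)}),\qquad \mu_{n-1/2}(x)=\mu(xa^n),\\
T(x)=\hat a(x_{(1)})S^{-2}(x_{(2)})\hat a^{-1}(x_{(3)}).
\end{gather*}
We will meet only $e_{1/2}=e$, $\mu_{-1/2}=\mu$ and $T^0=\mathrm{id}$.

\subsection{Ribbon Hopf Algebras}

Let $A$ be a ribbon Hopf algebra with $R$-matrix $R=\sum r\otimes r'$ and central ribbon element $v$. Then $(S\otimes S)R=R$, and the Drinfeld element $u=\sum S(r')r$ has inverse $\sum r'S^2(r)$. The pivot $G=uv^{-1}$ is group-like and $S^2(x)=GxG^{-1}$. Consequently
\begin{equation}\label{eq:v}
v^{-1}=u^{-1}G=\sum r'Gr,\qquad v=G^{-1}u=G^{-1}\sum r'S^{-1}(r).
\end{equation}

\subsection{The Quantum Double of Hopf Algebras}

As a coalgebra, $D(H)=H^{*\mathrm{cop}}\otimes H$. Both factors are Hopf subalgebras, and $\psi\otimes x$ is the product $\psi x$. With dual bases $h_m\in H$ and $h^m\in H^*$, the $R$-matrix and a right integral of $D(H)$ are
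\begin{equation}\label{eq:double}
R=\sum_m h_m\otimes h^m,\qquad \mu^D(\psi x)=\psi(e)\,\mu(x).
\end{equation}

The algebra $H$ is \emph{double balanced} if there are group-like elements $\ell\in H$ and $\chi\in H^*$ with
\[
\ell^2=a,\qquad \chi^2=\hat a,\qquad S^2(x)=\chi(x_{(1)})\,\ell x_{(2)}\ell^{-1}\,\chi^{-1}(x_{(3)}).
\]
In that case $D(H)$ is ribbon with pivot $G=\chi^{-1}\ell$ \cite{KR1}. Put $\tau=\chi(\ell)$, so that $\tau^4=q$. The following values are stated in \cite{CC}; we include a proof.

\begin{lemma}\label{lem:const}
The ribbon element of $D(H)$ satisfies $\mu^D(v^{-1})=\tau$ and $\mu^D(v)=\tau^{-5}$.
\end{lemma}

\begin{proof}
Since $\ell e=e$, we have $\ell e_{(1)}\otimes \ell e_{(2)}=e_{(1)}\otimes e_{(2)}$. By \eqref{eq:v}, $v^{-1}=\sum h^m\chi^{-1}\,\ell h_m$, and so
\[
\mu^D(v^{-1})=\mu(\ell e_{(1)})\chi^{-1}(e_{(2)})=\tau\,\mu(e_{(1)})\chi^{-1}(e_{(2)})=\tau .
\]
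As $v$ is central, \eqref{eq:v} also gives $v=\ell v\ell^{-1}=\sum \chi h^m\,S^{-1}(\ell h_m)$. By \eqref{eq:left},
\[
\mu^D(v)=\chi(e_{(1)})\,\mu S^{-1}(\ell e_{(2)})=\tau^{-1}\chi(e_{(1)})\,\mu S^{-1}(e_{(2)})=\tau^{-1}q^{-1}.\qedhere
\]
\end{proof}

\section{Invariants from Hopf Algebras}\label{sec:inv}

All rotations are measured counterclockwise, in full turns.

\subsection{Kuperberg Invariant $\Kup$}

Let $(\Sigma,\alpha,\beta)$ be a genus $g$ Heegaard diagram of $X$. Its lower circles $\alpha_1,\dots,\alpha_g$ and upper circles $\beta_1,\dots,\beta_g$ are oriented and cross at right angles. Orient $\Sigma$ as the boundary of the lower handlebody, with outward normal $\vec n$.

A framing is described by a vector field $b_1$ on $\Sigma$ and a map $f$ from the complement of its zeros to $\Sph^1\subset\C$. The map records the second vector of the framing, $b_2=(\operatorname{Re}f)\,\vec n+(\operatorname{Im}f)\,b_1\times\vec n$, with $b_1$ scaled to unit length. The curves $f=1$ are Kuperberg's twist fronts. We require three conditions.
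\begin{enumerate}
\item[(F1)] The zeros of $b_1$ are one point of index $2$ off the circles and one saddle on each circle, called its base point. A base point is not a crossing, and its two outgoing directions are tangent to its circle.
\item[(F2)] The map $f$ is constant near the zero of index $2$. It has degree $-1$ around each lower base point and $+1$ around each upper one. (These degrees make $b_2$ extend over the base points, where $b_1$ is tilted to $-\vec n$ and $+\vec n$ respectively.)
\end{enumerate}
For a circle $c$, follow $c$ from just after its base point to a point $p$. Let $\theta_c(p)$ be the rotation of the tangent of $c$ relative to $b_1$, and let $\varphi_c(p)$ be the signed number of times $f$ passes through $1$. Let $\theta_c$ be that rotation over the whole circuit, up to just before the base point. Let $\varphi_c$ be the mean of the degrees of $f$ on the two parallel copies of $c$.
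\begin{enumerate}
\item[(F3)] $\theta_c=\varphi_c$ for lower circles, and $\theta_c=-\varphi_c$ for upper circles.
\end{enumerate}
Such data extend to a framing $b$ of $X$ that agrees with $(b_1,b_2)$ on $\Sigma$ away from the zeros \cite{Ku2}. For $p\in\alpha_j\cap\beta_k$ put
\[
\theta(p)=2\bigl(\theta_{\alpha_j}(p)-\theta_{\beta_k}(p)\bigr)+\half,\qquad
\varphi(p)=\varphi_{\alpha_j}(p)-\varphi_{\beta_k}(p).
\]
If $\alpha_j$ has $d_j$ crossings, write $\Delta^{(d_j)}(e_{\theta_{\alpha_j}})=\sum\bigotimes_{p\in\alpha_j}x_p$. Then
\begin{equation}\label{eq:kup}
\Kup(X,b;H)=\sum\ \prod_{k=1}^g\mu_{\varphi_{\beta_k}}\Bigl(\prod_{p\in\beta_k}S^{\theta(p)}T^{\varphi(p)}(x_p)\Bigr),
\end{equation}
where the crossings on each circle are ordered from its base point.

Kuperberg shows that this depends only on $(X,b)$. He also shows that two framings with the same spin structure differ by an integer degree, and that changing the degree by $n$ multiplies $\Kup$ by $q^n$ \cite{Ku2}. We use this last fact only to pass from one framing to all of them.

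\subsection{Hennings-Kauffman-Radford Invariant $\HKR$}

Let $A$ be a unimodular ribbon Hopf algebra with a right integral $\lambda\in A^*$. Draw a framed link $L=L_1\cup\dots\cup L_g$ with the blackboard framing. Orient each component and give it a base point at which it heads down the page.

At a crossing whose overstrand joins northwest to southeast, put the bead $r$ on the overstrand and $r'$ on the understrand. At a crossing whose overstrand joins southwest to northeast, use $S(r)$ and $r'$ instead. Apply $S^{-w_p}$ to the bead at $p$, where $w_p$ counts the extrema between the base point and $p$, with sign $+$ for counterclockwise ones and $-$ for clockwise ones. Let $y_j$ be the product of the beads on $L_j$, in order from the base point, and let $w_j$ be the rotation number of $L_j$. Put
\[
\langle L\rangle_A=\sum\ \prod_{j=1}^g\lambda\bigl(y_j\,G^{1-w_j}\bigr).
\]
Assume $\lambda(v)\lambda(v^{-1})\neq0$, as holds for factorizable $A$, and choose $\omega$ with $\omega^2=\lambda(v)/\lambda(v^{-1})$. If $X$ is obtained by surgery on $L$, then
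\[
\HKR(X;A)=(\lambda(v)/\omega)^{-g}\,\omega^{-\sign(L)}\,\langle L\rangle_A ,
\]
where $\sign(L)$ is the signature of the linking matrix.

The $2$-framings of $X$ are in bijection with $\Z$ by Atiyah's signature defect \cite{At}, normalized as $\sigma(\phi)=3\sign(W)-\half p_1(2T_W,\phi)$ for $\partial W=X$. The refined invariant is $\HKR(X,\phi;A)=\omega_6^{\sigma(\phi)}\HKR(X;A)$, where $\omega_6^3=\omega$. For $A=D(H)$ we take $\lambda=\mu^D$ and, as in \cite{CC}, $\omega_6=\tau^{-1}$. Lemma \ref{lem:const} allows this choice and gives
\begin{equation}\label{eq:hkr}
\HKR(X,\phi;D(H))=\tau^{\,2g+3\sign(L)-\sigma(\phi)}\,\langle L\rangle_{D(H)} .
\end{equation}

\section{Main Results I}\label{sec:main1}

\begin{theorem}[$=$ Theorem \ref{thm:one}]
For every framing $b$ of $X$ there is a $2$-framing $\phi$ such that $\Kup(X,b;H)=\HKR(X,\phi;D(H))$ for all double balanced $H$.
\end{theorem}

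The proof has three parts. We choose a diagram in Section \ref{sub:diagram}, frame it in Section \ref{sub:framing}, and read off $\HKR$ in Section \ref{sub:hkr}.

\subsection{Normal Diagrams}\label{sub:diagram}

Write $\Sph^3=(\C\times\R)\cup\{\infty\}$ and $\Pi=\C\times\{0\}$. Call a diagram in $\Pi$ of an oriented framed link $L=L_1\cup\dots\cup L_g$ \emph{normal} if the following hold.
\begin{enumerate}
\item[(a)] Each $L_j$ consists of a straight segment $U_j$, running from $P_j$ to $Q_j$ in the direction $1\in\C$, and an embedded arc $O_j$ from $Q_j$ back to $P_j$. The diagram is straight near $P_j$ and $Q_j$. The $U_j$ are disjoint, the $O_j$ are disjoint, and at each crossing some $O_k$ passes over some $U_j$ at a right angle.
\item[(b)] The framing is the blackboard framing, and every $L_j$ has rotation number $1$.
\end{enumerate}

A link $L$ is \emph{even} if all its framings are even. The $4$-manifold $W_L$ obtained by attaching $2$-handles to $B^4$ along $L$ then has a unique spin structure. Its restriction $\mathfrak s_L$ to $\partial W_L$ agrees with the spin structure of $\Sph^3$ on the link exterior. We use two textbook facts.
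\begin{itemize}
\item Every spin structure on a closed oriented $3$-manifold is $\mathfrak s_L$ for some even link $L$ (\cite{Ka}; \cite[Section 5.7]{GS}).
\item If one component of a framed link is a $0$-framed meridian of an evenly framed component, then erasing both removes a summand $\Sph^2\times\Sph^2$ from the $4$-manifold \cite[Proposition 5.1.4]{GS}.
\end{itemize}

\begin{lemma}\label{lem:normal}
Every spin structure on $X$ is $\mathfrak s_L$ for an even link $L$ with a normal diagram.
\end{lemma}

\begin{proof}
Take any even link $L$ inducing the spin structure. Put it in bridge position, with all local maxima of the height above $\Pi$ and all local minima below.

\emph{Step 1: one maximum per component.} Suppose a component $K$, with framing $n$, has at least two maxima. Orient $K$. At least two of its strands pass upward through $\Pi$. Braid them by an isotopy so that they cross each other at $\Pi$, and smooth this crossing according to the orientation. This creates no critical points. It splits $K$ into two knots $K'$ and $K''$, whose sum along a short half-twisted band is $K$.

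Tilt the core of the band so that it crosses $\Pi$ with strictly monotone height. Take a thin disc that contains the core, is transverse to the band, and meets $K'$ and $K''$ once each, at the ends of the core. Its boundary $C$ has one maximum, above $\Pi$, and one minimum, below $\Pi$. Let $L'$ be the even link obtained by replacing $K$ with $K'\cup K''\cup C$, with framings $n-2\operatorname{lk}(K',K'')$, $0$ and $0$.

Slide $K'$ over $K''$ along the band. This turns $K'$ into $K$, with framing $n$, and takes it off the disc. So $C$ becomes a $0$-framed meridian of $K''$, and $W_{L'}\cong W_L\#(\Sph^2\times\Sph^2)$. Hence $L'$ presents the same spin manifold. It is again in bridge position, with one more maximum and two more components. There cannot be more components than maxima, so after finitely many such moves every component has one maximum and one minimum.

\emph{Step 2: flattening.} The arcs of $L$ above $\Pi$ each have a single critical point. They can therefore be pushed down, fixing their ends, onto disjoint arcs $O_j\subset\Pi$. Likewise the arcs below $\Pi$ can be pushed up onto disjoint arcs $U_j$. Straighten the $U_j$ by an isotopy of $\Pi$, and adjust the $O_j$ near their ends and crossings. This gives (a).

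\emph{Step 3: curls.} Winding $O_j$ once around one of its endpoints is a first Reidemeister move that preserves (a). Consider the pair (writhe, rotation number) of $L_j$. A counterclockwise turn about $Q_j$ adds $(1,1)$ to it, a counterclockwise turn about $P_j$ adds $(-1,1)$, and clockwise turns add the negatives. For any knot diagram the sum of the two numbers is odd \cite{Wh}. Since the framing $n_j$ of $L_j$ is even, these moves reach $(n_j,1)$. This gives (b).
\end{proof}

A normal diagram is already a Heegaard diagram. Beneath each $U_j$, drill a thin unknotted tunnel in the lower half-space, joining the discs of small radius $\eta$ about $P_j$ and $Q_j$. Make it symmetric about the vertical plane through $U_j$. Let $Y_-$ be what remains of the lower half-space, together with $\infty$, and let $Y_+$ be the complementary handlebody.

Their common boundary $\Sigma$ consists of $\Sigma_0$, which is $\Pi\cup\{\infty\}$ with $2g$ holes, and tubes $\Sigma_1,\dots,\Sigma_g$. The vertical plane through $U_j$ meets $\Sigma_j$ in two arcs, its \emph{ceiling} and its \emph{floor}. Close up $U_j\cap\Sigma_0$ along the ceiling to get a circle $\alpha_j$. Close up $O_j\cap\Sigma_0$ along the floor to get a circle $\beta_j$. Orient them by $U_j$ and $O_j$. The points of $\alpha\cap\beta$ are exactly the crossings of the diagram.

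\begin{lemma}\label{lem:heegaard}
$(\Sigma,\alpha,\beta)$ is a Heegaard diagram, with lower handlebody $Y_-$, of the oriented manifold $X$ obtained by surgery on $L$.
\end{lemma}

\begin{proof}
The $\alpha_j$ bound vertical discs that cut $Y_-$ into a ball. The link $\beta$ projects onto the given diagram, and $\Sigma$ gives it the blackboard framing. So $\beta$ is $L$ as a framed link.

In the surgery on $\beta$, the two curves in which $\Sigma$ meets each new solid torus bound meridian discs. These cut the solid torus into two $2$-handles, one attached to $Y_-$ and one to $Y_+$. Thus $X$ is the union of $Y_-$ and $Y_+$, each with $2$-handles attached along $\beta$. Now $Y_+$ is a ball with the tunnels as $1$-handles, and $\beta_j$ runs once over the $j$-th of them and over no other. The handles cancel, so the second piece is a ball.
\end{proof}

\subsection{A Framing and the Kuperberg Invariant}\label{sub:framing}

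Give each tube $\Sigma_j$ oriented coordinates $(t,s)\in[0,3]\times\R/2\pi\Z$, attached to $\Sigma_0$ by
\[
(0,s)\mapsto Q_j-\eta e^{-is},\qquad (3,s)\mapsto P_j+\eta e^{is}.
\]
The ceiling is $s=0$, and $\alpha_j$ runs along it with $t$ increasing. The floor is $s=\pi$, and $\beta_j$ runs along it with $t$ decreasing. Write the tangent vector $x\partial_t+y\partial_s$ as $x+iy$. In this notation the constant direction $1$ of the plane is $e^{is}$ at $t=0$ and $e^{-is}$ at $t=3$.

On $\Sigma_0$ let $b_1=1$ and $f=i$. On every tube let
\begin{equation}\label{eq:b1}
b_1=\begin{cases}
t+(1-t)e^{is}, & 0\le t\le1,\\
e^{-i\pi(t-1)}, & 1\le t\le2,\\
(t-2)e^{-is}-(3-t), & 2\le t\le3,
\end{cases}
\end{equation}
and, with $\nu=b_1/|b_1|$,
\begin{equation}\label{eq:f}
f=\begin{cases}
i\,e^{is}\,\nu^{-1}, & 0\le t\le2,\\
i\,e^{is}\,\nu, & 2\le t\le3.
\end{cases}
\end{equation}
The formulas agree at $t=1$ and $t=2$, and they agree with those on $\Sigma_0$ at $t=0$ and $t=3$. For a crossing $p$ on $O_k$, let $\rho_p\in\frac14+\half\Z$ be the rotation of the tangent of $O_k$ between $Q_k$ and $p$.

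\begin{lemma}\label{lem:framing}
The pair $(b_1,f)$ satisfies (F1)--(F3), with
\[
\theta_{\alpha_j}=\varphi_{\alpha_j}=\half,\qquad \theta_{\beta_j}=-\varphi_{\beta_j}=\half,\qquad
\theta(p)=\half-2\rho_p,\qquad \varphi(p)=0 .
\]
The resulting framing $b_L$ of $X$ has spin structure $\mathfrak s_L$.
\end{lemma}

\begin{proof}
The constant field has index $2$ at $\infty$. On a tube, $b_1$ vanishes only at $(\frac52,0)\in\alpha_j$ and $(\half,\pi)\in\beta_j$. In coordinates $(x,y)$ centred at either point, its linear part is $2x-iy/2$. This gives (F1). In particular $\nu$ has degree $-1$ around both points, which gives (F2).

Follow $\alpha_j$ or $\beta_j$ from its base point. Until the circle leaves the tube, $b_1$ points forward along it and $f=i$. On $\Sigma_0$ both $b_1$ and $f$ are constant. So at a crossing $p\in\alpha_j\cap\beta_k$ we have
\[
\theta_{\alpha_j}(p)=0,\qquad \theta_{\beta_k}(p)=\rho_p,\qquad \varphi_{\alpha_j}(p)=\varphi_{\beta_k}(p)=0 .
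\]
This gives $\theta(p)$ and $\varphi(p)$.

When the circles re-enter the tube, the tangent of $\alpha_j$ has not turned, and by (b) that of $\beta_j$ has turned exactly once. For the rest of the circuit, $\nu$ and $f$ change only in the band $1\le t\le2$. There, as $t$ increases, $\nu$ turns by $-\half$ and $f$ by $+\half$. The circle $\alpha_j$ crosses the band in this direction and $\beta_j$ in the opposite one. The base point contributes nothing to $\varphi_c$, because $f$ makes opposite half turns on the two parallel copies of $c$ as they pass it. Hence
\[
\theta_{\alpha_j}=\half,\qquad \varphi_{\alpha_j}=\half,\qquad \theta_{\beta_j}=1-\half,\qquad \varphi_{\beta_j}=-\half,
\]
and (F3) holds.

Finally, the rims of the holes generate $H_1(Y_-;\Z/2)$, and hence $H_1(X;\Z/2)$. Along them $b_L$ is a constant frame of $\C\times\R$. So its spin structure agrees with $\mathfrak s_L$ on a generating set, and the two are equal.
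\end{proof}

Substitute these values in \eqref{eq:kup}. Since $e_{1/2}=e$ and $\mu_{-1/2}=\mu$, we get
\begin{equation}\label{eq:sum}
\begin{gathered}
\Kup(X,b_L;H)=\sum\ \prod_{k=1}^g\mu\Bigl(\prod_{p\in O_k}S^{\frac12-2\rho_p}(x_p)\Bigr),\\
\text{where}\quad \sum\bigotimes_{p\in U_j}x_p=\Delta^{(d_j)}(e).
\end{gathered}
\end{equation}

\subsection{Computing $\HKR$}\label{sub:hkr}

\begin{lemma}\label{lem:equal}
If $L$ has a normal diagram, then $\langle L\rangle_{D(H)}=\Kup(X,b_L;H)$.
\end{lemma}

\begin{proof}
Turn the page so that the segments $U_j$ point southeast, and take $P_j$ as the base point of $L_j$. Every overstrand now joins southwest to northeast. By \eqref{eq:double}, a crossing $p$ carries $S(h_{m_p})$ on its overstrand and $h^{m_p}$ on its understrand, summed over $m_p$.

There is no extremum on $U_j$, so the bead $h^{m_p}$ is unchanged. On $O_k$ the tangent starts out pointing southeast, and each passage through a horizontal direction is an extremum. So $w_p=0$ when $\rho_p=-\frac14$, and $w_p$ grows by one when $\rho_p$ grows by $\half$. Thus $w_p=2\rho_p+\half$, and the other bead becomes $S^{\frac12-2\rho_p}(h_{m_p})$.

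Along $L_j$ all beads from $H^*$ come before all beads from $H$, and $G^{1-w_j}=1$ by (b). So \eqref{eq:double} applies directly:
\[
\langle L\rangle_{D(H)}=\sum_{(m_p)}\ \prod_{j=1}^g\Bigl(\prod_{p\in U_j}h^{m_p}\Bigr)(e)\ \cdot\ \prod_{k=1}^g\mu\Bigl(\prod_{p\in O_k}S^{\frac12-2\rho_p}(h_{m_p})\Bigr).
\]
By the definition of the product in $H^*$, the number $\bigl(\prod_{p\in U_j}h^{m_p}\bigr)(e)$ is the coefficient of $\bigotimes_{p\in U_j}h_{m_p}$ in $\Delta^{(d_j)}(e)$. The sum is therefore \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma \ref{lem:normal}, choose $L$ with a normal diagram such that $\mathfrak s_L$ is the spin structure of $b$. By Lemma \ref{lem:framing}, $b$ differs from $b_L$ only by a degree $n\in\Z$. Lemma \ref{lem:equal} gives
\[
\Kup(X,b;H)=q^n\,\Kup(X,b_L;H)=\tau^{4n}\langle L\rangle_{D(H)} .
\]
Let $\phi$ be the $2$-framing with $\sigma(\phi)=2g+3\sign(L)-4n$, which does not depend on $H$. By \eqref{eq:hkr} the right side equals $\HKR(X,\phi;D(H))$.
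\end{proof}

\begin{remark}
For the statement in \cite{CC} it is enough to take $b=b_L$, and no spin structure or degree needs to be tracked. Note also that the pivot does not occur in Lemma \ref{lem:equal}. The lemma therefore holds for every finite dimensional $H$, with $\langle L\rangle_{D(H)}$ read as an invariant of even links in the manner of Sawin \cite{Sa}.
\end{remark}

\section{Main Results II}\label{sec:main2}

Now let $(H,R,v)$ be factorizable and ribbon, with pivot $G$. Let $\overline H$ be the same Hopf algebra with $R$-matrix $R_{21}^{-1}$ and ribbon element $v^{-1}$; its pivot is again $G$. We use three known facts.
\begin{enumerate}
\item[(i)] $H$ is unimodular, so that $\hat a=\epsilon$, and $G^2=a$ \cite{Ra}.
\item[(ii)] The identity of $H$ extends to maps of quasitriangular Hopf algebras $D(H)\to H$ and $D(H)\to\overline H$. Pulling back modules along them, $V\boxtimes V'\mapsto V\otimes V'$ defines a braided equivalence $\Rep(H\otimes\overline H)\to\Rep D(H)$ \cite{RS,Sc}.
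\item[(iii)] $\HKR(X;A)$ depends only on the ribbon category $\Rep A$ and the root $\omega$ \cite{Ly,Ke}; see also \cite{CK}.
\end{enumerate}

\begin{theorem}[$=$ Theorem \ref{thm:two}]
For every framing $b$ of $X$, we have $\Kup(X,b;H)=\HKR(X\#\overline X;H)$.
\end{theorem}

\begin{proof}
By (i), $H$ is double balanced with $\ell=G$ and $\chi=\epsilon$. Then $\tau=1$, and Theorem \ref{thm:one} reads $\Kup(X,b;H)=\HKR(X;D(H))$, with $\omega=1$.

The pivot of $D(H)$ is $G\in H$, so both maps in (ii) preserve pivots, and hence ribbon elements. The pulled back modules $V$ and $V'$ have trivial double braiding, so the twist of $V\otimes V'$ is the product of their twists. The equivalence in (ii) is therefore ribbon. By (iii), $\HKR(X;D(H))=\HKR(X;H\otimes\overline H)$.

Let $L$ be a surgery link for $X$ with $g$ components, let $\overline L$ be its mirror image, and put $\kappa=\mu(v)\mu(v^{-1})$. The integral $\mu\otimes\mu$ takes the value $\kappa$ on the ribbon element $v\otimes v^{-1}$ and on its inverse. Replacing $R$ by $R_{21}^{-1}$ has the effect of switching all crossings. Hence
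\[
\HKR(X;H\otimes\overline H)=\kappa^{-g}\langle L\rangle_H\langle L\rangle_{\overline H}
=\kappa^{-g}\langle L\sqcup\overline L\rangle_H .
\]
The split link $L\sqcup\overline L$ presents $X\#\overline X$, has $2g$ components, and has signature zero. So the last expression is $\HKR(X\#\overline X;H)$.
\end{proof}

\end{document}
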